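\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=.8in,vmargin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\lb}{lb}
\DeclareMathOperator{\rs}{rs}
\DeclareMathOperator{\LB}{LB}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inv}{inv}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}

\begin{document}
\pagestyle{plain}

\title{Mahonian pairs of restricted growth function patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
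Wachs and White proved that the statistics $\lb$ and $\rs$ are equidistributed on the restricted growth functions (RGFs) of any given length and maximum. Call a pair of patterns $(v,v')$ Mahonian if, for every length and maximum, $\rs$ has the same distribution on the RGFs avoiding $v$ as $\lb$ has on those avoiding $v'$. Campbell et al.\ found four such pairs among the patterns $112$, $122$, $1212$, and $1221$, and asked for a general explanation. We determine all Mahonian pairs, with no restriction on the length of the patterns. Besides those four and the increasing patterns, there is one infinite family, $v=v'=12\dots k1$, and there are exactly two further pairs, $(12231,12312)$ and $(12231,12321)$. The common generating function for these last two is a continued fraction.
\end{abstract}

\section{Introduction}

Two statistics with the same distribution seldom remain equidistributed once a pattern is forbidden. The exceptions have been studied both for permutations~\cite{ddjss,ss} and for set partitions~\cite{ddg,gs,sim}. Campbell, Dahlberg, Dorward, Gerhard, Grubb, Purcell, and Sagan~\cite{cdd} found several for the statistics $\lb$ and $\rs$ of Wachs and White~\cite{ww}. In their open problems on equidistribution and on Mahonian pairs, they asked for general theorems saying when such identities occur. Here we answer this question for $\lb$ and $\rs$ and single patterns, in the setting of Wachs and White where both the length and the maximum are fixed.

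We first fix notation. Write $[n]=\{1,\dots,n\}$ and $[n]_q=1+q+\dots+q^{n-1}$. A word $w=w_1\dots w_n$ of positive integers is a {\em restricted growth function} (RGF) if $w_1=1$ and no letter exceeds the maximum of the earlier letters by more than one. Grouping together the positions which carry equal letters identifies RGFs with set partitions. We write $|w|$ for the length of $w$, and $R_{n,m}$ for the set of RGFs with length $n$ and maximum $m$. The {\em initial run} of $w$ is its longest prefix $12\dots p$. A {\em copy} of an RGF $v$ in $w$ is a subword order isomorphic to $v$. We say that $w$ {\em contains} the {\em pattern} $v$ if it has such a copy and {\em avoids} $v$ if not. The set of words in $R_{n,m}$ which avoid $v$ is denoted $R_{n,m}(v)$.

For any word $w$, let $\lb(w_i)$ be the number of distinct values left of and bigger than $w_i$, and let $\rs(w_i)$ be the number of distinct values right of and smaller than $w_i$. Summing over $i$ defines $\lb(w)$ and $\rs(w)$. For example, $\lb(12231)=2$ and $\rs(12231)=3$. Put
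$$
\LB_{n,m}(v)=\sum_{w\in R_{n,m}(v)}q^{\lb(w)}
\qquad\text{and}\qquad
\RS_{n,m}(v)=\sum_{w\in R_{n,m}(v)}q^{\rs(w)}.
$$
Adapting a term of Sagan and Savage~\cite{ss}, we call $(v,v')$ a {\em Mahonian pair} if
$$
\RS_{n,m}(v)=\LB_{n,m}(v')\quad\text{for all $n,m\ge1$.}
$$
Wachs and White showed that $\lb$ and $\rs$ are equidistributed on $R_{n,m}$. Since avoiding $12\dots k$ just means that $m<k$, the pair $(12\dots k,12\dots k)$ is Mahonian. The two principal equidistribution theorems of~\cite{cdd} supply four more pairs.

\begin{thm}[\cite{cdd}]
\label{known}
For all $n,m\ge1$ we have
\begin{align*}
\RS_{n,m}(112)&=\LB_{n,m}(112)=\LB_{n,m}(122)=\gauss{n-1}{m-1}_q,\\
\RS_{n,m}(1212)&=\LB_{n,m}(1212)=\LB_{n,m}(1221).
\end{align*}
\end{thm}

These identities are stated in~\cite{cdd} after summing over $m$, but the bijections given there respect $m$. In the first line, words of maximum $m$ correspond to integer partitions in a rectangle with sides $m-1$ and $n-m$. In the second, they correspond to two-colored Motzkin paths having $m-1$ steps of type $U$ or $b$.

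The equidistribution of $\lb$ and $\rs$ on $1212$-avoiding RGFs goes back to Simion~\cite{sim}, and Lin and Fu~\cite{lf} obtained joint distributions on that class. Dorward~\cite{dor} considered RGFs with exactly one copy of $112$ or $122$. Acharyya, Czajkowski, and Williams~\cite{acw} fixed the number of blocks, mainly for the other notion of set partition pattern. All of this work concerns particular short patterns. Our main result covers every pair of patterns.

\begin{thm}
\label{main}
The pair $(v,v')$ is Mahonian if and only if one of the following holds.
\begin{enumerate}
\item $v=v'=12\dots k$ for some $k\ge1$.
\item $v=v'=12\dots k1$ for some $k\ge1$.
\item $v=112$, and $v'=112$ or $122$.
\item $v=1212$, and $v'=1212$ or $1221$.
\item $v=12231$, and $v'=12312$ or $12321$.
\end{enumerate}
\end{thm}

\begin{cor}
The statistics $\lb$ and $\rs$ are equidistributed on $R_{n,m}(v)$ for all $n$ and $m$ if and only if $v$ is $112$, $1212$, or of the form $12\dots k$ or $12\dots k1$.\hfill\qed
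\end{cor}

To our knowledge, item~2 for $k\ge3$, item~5, and the completeness of the list are new. At $q=1$ and summed over $m$, the identities reduce to Wilf equivalences, and Jel\'inek and Mansour~\cite{jm} have classified those for patterns of length at most seven.

Section~\ref{window} proves item~2 with a bijection, and Section~\ref{sporadic} proves item~5 by computing the common generating function. In Section~\ref{necessary} we derive conditions which every Mahonian pair must satisfy. These are combined in Section~\ref{classify} to show that there are no other pairs. Some questions are collected in Section~\ref{open}.

\section{The pattern $12\dots k1$}
\label{window}

Let $w$ be an RGF and put $m_i=\max\{w_1,\dots,w_i\}$, so that $\lb(w_i)=m_i-w_i$. A letter is {\em repeated} if it is not the first occurrence of its value. A repeated letter is {\em final} if it is the last occurrence of its value. Let $r(w)$ be the subword of repeated letters. If $w\in R_{n,m}$, then $r(w)$ has length $n-m$.

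\begin{lem}
\label{rsformula}
For every RGF $w$ we have
$$
\rs(w)=\rs(r(w))+\sum_{w_i\text{ \rm final}}\lb(w_i).
$$
\end{lem}
\begin{proof}
A letter which follows a bigger letter is repeated, so the repeated letters of $w$ contribute $\rs(r(w))$. The first occurrence of $b$ counts a value $a<b$ exactly when it precedes the final $a$. If this final $a$ is $w_i$, then there are $\lb(w_i)$ such values $b$.
\end{proof}

The next result contains the theorem of Wachs and White, who also gave a bijective proof. The additional feature we need is part~(c).

\begin{prop}
\label{phi}
There is a bijection $\phi:R_{n,m}\to R_{n,m}$ such that
\begin{enumerate}
\item[(a)] $w$ and $\phi(w)$ have their first occurrences in the same positions,
\item[(b)] $\lb(\phi(w))=\rs(w)$, and
\item[(c)] for each $i$, the smallest repeated letter in a position $\ge i$ is the same in $w$ and in $\phi(w)$.
\end{enumerate}
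\end{prop}
\begin{proof}
Leave the first occurrences alone. If $w_i$ is repeated, let $S_i$ be the set of elements of $[m_i]$ which occur after position $i$. List $[m_i]\setminus S_i$ in increasing order, followed by $S_i$ in decreasing order, and let $\phi(w)_i$ be the place of $w_i$ in this list. For example, $\phi(1231213)=1233113$. Part~(a) is clear. Since $S_i$ depends only on $m_i$ and the later letters, we can recover $w$ from right to left, so $\phi$ is a bijection.

Now $\lb(\phi(w)_i)$ is the number of entries following $w_i$ in the list. If $w_i\in S_i$, this is $\rs(w_i)$. Otherwise $w_i$ is final. It is then followed by all $m_i-w_i$ bigger entries and by the smaller elements of $S_i$, for a total of $\lb(w_i)+\rs(w_i)$. So (b) follows from Lemma~\ref{rsformula}.

Let $\mu$ be the smallest repeated letter of $w$ after position $i$, with $\mu=\infty$ if there is none. Each value $a<\mu$ in $[m_i]$ occupies place $a$ of the list. Thus $w_i<\mu$ implies $\phi(w)_i=w_i$, while $w_i\ge\mu$ implies $\phi(w)_i\ge\mu$. Downward induction on $i$ gives (c).
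\end{proof}

\begin{thm}
\label{family}
For $k,m\ge1$ we have
$$
\sum_n\RS_{n,m}(12\dots k1)x^n=\sum_n\LB_{n,m}(12\dots k1)x^n=\prod_{j=1}^m\frac{x}{1-x[\min(j,k-1)]_q}.
$$
\end{thm}
\begin{proof}
An RGF contains $12\dots k1$ exactly when $m_i-w_i\ge k-1$ for some repeated $w_i$. As $m_i$ is weakly increasing, we may replace $w_i$ in this condition by the smallest repeated letter in a position $\ge i$. By (a) and (c), the map $\phi$ therefore permutes $R_{n,m}(12\dots k1)$, and (b) gives the first equality. For the second, each repeated letter with $m_i=j$ may be chosen independently, subject to $0\le\lb(w_i)<\min(j,k-1)$.
\end{proof}

\section{The patterns $12231$, $12312$, and $12321$}
\label{sporadic}

Let $P(\al,\be)$ be the sum of $\al^m\be^{n-m}q^{\rs(w)}$ over all $n,m$ and $w\in R_{n,m}(1212)$, including a term $1$ for the empty word. A nonempty $1212$-avoiding RGF has the form $1u_11u_2\dots1u_j$. The factors $u_i$ use disjoint sets of letters bigger than $1$, and each is order isomorphic to an arbitrary, possibly empty, $1212$-avoiding RGF. The ones increase $\rs$ by one for each letter of $u_1,\dots,u_{j-1}$. Hence $P(\al,\be)=1+\al P(\al,\be)/(1-\be P(q\al,q\be))$, that is,
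\begin{equation}
\label{Prec}
P(\al,\be)=\cfrac{1}{1-\cfrac{\al}{1-\be P(q\al,q\be)}}.
\end{equation}
This equation determines $P$, and iterating it gives a continued fraction with partial numerators $\al,\be,q\al,q\be,q^2\al,q^2\be,\dots$.

\begin{thm}
\label{12231}
Let $\al=xy/(1-x)$ and $\be=qx/(1-x)$. Then
$$
\RS_{n,m}(12231)=\LB_{n,m}(12312)=\LB_{n,m}(12321),
$$
and the common value is the coefficient of $x^ny^m$ in $\al P(\al,\be)$.
\end{thm}

We treat the two statistics in separate propositions.

\subsection{The statistic $\lb$}

\begin{prop}
For $v'=12312$ and $v'=12321$, and with $\al,\be$ as in Theorem~\ref{12231}, we have
$$
\sum_{n,m}\LB_{n,m}(v')x^ny^m=\al P(\al,\be).
$$
\end{prop}
\begin{proof}
Call $w_i$ {\em low} if $\lb(w_i)>0$. Given $w$, delete its initial $1$ and all repeated letters which are not low, and subtract one from each remaining first occurrence. The result is an RGF $u$, possibly empty, whose repeated letters are the low letters of $w$. We have $\lb(w)=\lb(u)+|r(u)|$. The words $w$ giving a fixed $u$ are obtained by restoring the first occurrences and then inserting any number of copies of the current maximum after each of the $|u|+1$ letters.

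The word $w$ contains $12321$ exactly when some low letter is followed by a smaller low letter, which happens exactly when $u$ contains $1221$. It contains $12312$ exactly when there are low letters $w_i,w_j$ with $i<j$ and $w_i<w_j<m_i$, which happens exactly when $u$ contains $1212$. So the initial $1$ and the first occurrences of $u$ receive weight $\al$, the repeated letters of $u$ receive weight $\be$, and there is a further factor $q^{\lb(u)}$. The second line of Theorem~\ref{known} finishes the proof.
\end{proof}

\subsection{The statistic $\rs$}

We will need $P$ as a quotient of $q$-series. Formulae of this kind are familiar from the enumeration of parallelogram polyominoes~\cite{bmv}, and we include a proof of the version we use. All series below are formal, with coefficients in $\mathbb{Q}(q)$. Write $(a)_h=(1-a)(1-aq)\cdots(1-aq^{h-1})$ and define
$$
c_h=\frac{(-\al\be)^hq^{3\binom h2}}{(q)_h(\al)_h(\be)_h},
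\qquad
D(\al,\be)=\sum_{h\ge0}c_h.
$$

\begin{lem}
\label{ratio}
We have
$$
P(\al,\be)=\frac{D(q\al,\be)}{(1-\al)D(\al,\be)}=\frac{1}{D(\al,\be)}\sum_{h\ge0}\frac{c_hq^h}{1-\al q^h}.
$$
\end{lem}
\begin{proof}
The last two expressions agree term by term. Call their value $Q(\al,\be)$. Direct calculation gives
$$
c_h\left(1-\frac{q^h}{1-\al q^h}+\frac{\al q^{2h}}{(1-\al q^h)(1-\be q^h)}\right)=(1-q^h)c_h-(1-q^{h+1})c_{h+1}.
$$
Summing over $h\ge0$, we obtain
$$
D(\al,\be)=\frac{D(q\al,\be)}{1-\al}-\frac{\al D(q\al,q\be)}{(1-\al)(1-\be)}.
$$
Since $D$ is symmetric in its arguments, this says that $1/Q(\al,\be)=1-\al Q(\be,q\al)$. Using this relation twice shows that $Q$ satisfies~\eqref{Prec}.
\end{proof}

\begin{prop}
With $\al,\be$ as in Theorem~\ref{12231}, we have
$$
\sum_{n,m}\RS_{n,m}(12231)x^ny^m=\al P(\al,\be).
$$
\end{prop}
\begin{proof}
An RGF contains $12231$ if and only if it has a subword $bca$ with $a<b<c$ in which $b$ is a repeated letter. For $h\ge0$, let $\cG_h$ be the set of words $u$ which contain each of $1,\dots,h$ and for which $12\dots h\,u$ is a $12231$-avoiding RGF. Let $g_h$ be the sum of $x^{|u|}y^{m-h}q^{\rs(u)}$ over $\cG_h$, where $m$ is the maximum of $12\dots h\,u$. We allow the empty word in $\cG_0$, so our goal is $g_0=1+\al P(\al,\be)$.

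Also let $\cE_h$ be the set of words over $[h+1]$ which contain each of $1,\dots,h$, do not end in $h+1$, and have no subword $bca$ with $a<b<c$. Let $E_h$ be the sum of $x^{|u|}q^{\rs(u)}$ over $\cE_h$. Note that $E_0=1$.

Consider a nonempty $u\in\cG_h$. Its first letter has $\rs(u_1)=u_1-1$. If $u_1=h+1$, then the rest of $u$ is, after relabeling, an arbitrary element of $\cG_{h+1}$ or $\cG_h$, according as $h+1$ does or does not occur again.

Otherwise $u_1=j+1$ with $0\le j<h$. Write $u=u_1u'u''$, where $u'$ is the shortest factor following $u_1$ which includes all occurrences of $1,\dots,j$. Since $u_1$ is repeated in $12\dots h\,u$, no letter of $u'$ exceeds $j+1$, and so $u'\in\cE_j$. After relabeling, $u''$ lies in $\cG_{h-j}$ or $\cG_{h-j-1}$, according as it does or does not contain $j+1$. Conversely, no letter of $u''$ is smaller than a letter of $u_1u'$. So any such $u'$ and $u''$ may be combined, and $\rs(u)=j+\rs(u')+\rs(u'')$.

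The same decomposition applies to $\cE_h$, except that deleting an initial $h+1$ always leaves a word of $\cE_h$. Thus $g_0=1+xy(g_0+g_1)$ and, for $h\ge1$,
\begin{align}
g_h&=xyq^h(g_h+g_{h+1})+x\sum_{j=0}^{h-1}q^jE_j(g_{h-j}+g_{h-j-1}),\label{grec}\\
E_h&=xq^hE_h+x\sum_{j=0}^{h-1}q^jE_j(E_{h-j}+E_{h-j-1}).\label{Erec}
\end{align}

In terms of $E(z)=\sum_hE_hz^h$, equation~\eqref{Erec} becomes
\begin{equation}
\label{Eeq}
E(z)=1-x+x(1+z)E(z)E(qz),
\end{equation}
which has a unique power series solution. Define
$$
A(z)=\sum_{h\ge0}A_hz^h,\qquad A_h=\frac{(-\be)^hq^{h(h-2)}}{(q)_h(\be)_h}.
$$
The relation $(1-q^h)(1-\be q^{h-1})A_h=-\be q^{2h-3}A_{h-1}$ is equivalent to
$$
A(qz)=(1-x)A(z)+x(1+z)A(q^2z).
$$
Comparing with~\eqref{Eeq}, we see that $E(z)=A(qz)/A(z)$.

Now put $G(z)=\sum_hg_hz^h$, $\Gamma(z)=\sum_h(g_h+g_{h+1})z^h$, and $\Lambda(z)=1+xy\Gamma(z)$. Then $\Lambda(0)=g_0$ and $(1+z)G(z)=g_0+z\Gamma(z)$. Equation~\eqref{grec} says that
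$$
G(z)=\Lambda(qz)+xzE(qz)\Gamma(z).
$$
Multiplying by $1+z$ and using~\eqref{Eeq} gives
$$
\frac{(1-x)z\Gamma(z)}{E(z)}=(1+z)\Lambda(qz)-g_0.
$$
Multiply this by $\al A(qz)$ and let $F(z)=\Lambda(z)A(z)=\sum_hF_hz^h$. We get
$$
z\bigl(F(z)-A(z)\bigr)=\al(1+z)F(qz)-\al g_0A(qz),
$$
and the coefficient of $z^{h+1}$ yields
$$
(1-\al q^h)F_h-\al q^{h+1}F_{h+1}=A_h-\al q^{h+1}g_0A_{h+1}.
$$
Let $\omega_h=\al^hq^{\binom{h+1}2}/(\al)_h$, so that $\omega_hA_h=c_h$. After multiplication by $\omega_h/(1-\al q^h)$, the last equation reads
$$
\omega_hF_h-\omega_{h+1}F_{h+1}=\frac{c_h}{1-\al q^h}-g_0c_{h+1}.
$$
We may sum over $h\ge0$ because $x^h$ divides $\omega_h$. Since $F_0=g_0$, the result is
$$
g_0D(\al,\be)=\sum_{h\ge0}\frac{c_h}{1-\al q^h}=D(\al,\be)+\al\sum_{h\ge0}\frac{c_hq^h}{1-\al q^h}.
$$
By Lemma~\ref{ratio}, $g_0=1+\al P(\al,\be)$.
\end{proof}

This proves Theorem~\ref{12231}. Together with Theorems~\ref{known} and~\ref{family}, it shows that every pair listed in Theorem~\ref{main} is Mahonian.

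\section{Necessary conditions}
\label{necessary}

Throughout this section and the next, $(v,v')$ is a Mahonian pair. By Proposition~\ref{phi}, $\rs$ on the words of $R_{n,m}$ {\em containing} $v$ has the same distribution as $\lb$ on those containing $v'$. The unique shortest word containing a pattern is the pattern itself. So $v$ and $v'$ have the same length, the same maximum $k$, and the same number $L=|v|-k$ of repeated letters, and $\rs(v)=\lb(v')$.

\subsection{Split patterns}

For an RGF $w$ with maximum $m$ and $N$ repeated letters, define the {\em defects}
$$
\dl(w)=(m-1)N-\lb(w)\qquad\text{and}\qquad\dr(w)=(m-1)N-\rs(w).
$$
Let $\pr(w)$ be the number of pairs consisting of a repeated letter and a later first occurrence. From $\lb(w_i)=m_i-w_i$ and Lemma~\ref{rsformula} we get
\begin{align}
\dl(w)&=\sum_{w_i\text{ repeated}}(w_i-1)+\pr(w),\label{dl}\\
\dr(w)&=\dl(w)-\rs(r(w))+\sum_{\substack{w_i\text{ repeated,}\\ \text{not final}}}\lb(w_i).\label{dr}
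\end{align}

Call an RGF {\em split} if the letters after its initial run are distinct. These letters form its {\em tail}. Equivalently, the RGF is an increasing word followed by a word with distinct letters, so every pattern contained in a split RGF is split. If $w$ is split, then $\dr(w)=\dl(w)-\inv(r(w))$, where $\inv$ counts inversions. In particular, if $\pi$ is a permutation of $[N]$ and $m\ge N$, then $\dr(12\dots m\,\pi)$ is the number of {\em noninversions} of $\pi$, that is, of pairs $i<j$ with $\pi_i<\pi_j$.

\begin{prop}
\label{split}
Both $v$ and $v'$ are split.
\end{prop}
\begin{proof}
Fix $N$ and $B$, and let $w$ have $N$ repeated letters and a sufficiently large maximum $m$. If $\dl(w)\le B$, then by~\eqref{dl} all repeated letters are at most $B+1$ and the initial run has length at least $m-B$. So $w$ is split provided its repeated letters are distinct.

Suppose instead that $\dr(w)\le B$. We have $\rs(r(w))\le\binom N2$, and a repeated letter which is not final contributes a total of $m-1$ to the first and last terms of~\eqref{dr}. So the repeated letters are distinct and $\dl(w)\le B+\binom N2$. Again $w$ is split.

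For $m\ge k$, the word $12\dots m\,v'$ contains $v'$ and has $|v'|$ repeated letters, and its value of $\dl$ does not depend on $m$. Hence for every large $m$ there is a word containing $v$ with maximum $m$, with $|v'|$ repeated letters, and with $\dr$ bounded. Such a word is split, and therefore so is $v$.

The words of $R_{|v|+1,k+1}$ containing $v$ are obtained by inserting a singleton block into the set partition of $v$. Two places of insertion give the same result exactly when only singletons lie between them. So the number of these words is $1+L+j$, where $j$ is the number of values occurring more than once in $v$. The same holds for $v'$. As $j=L$ for $v$, the $L$ repeated letters of $v'$ are distinct.

Finally, inserting singletons at the end of the initial run of $v$ does not change $\dr$. So $v'$ is contained in words with arbitrarily large maximum, exactly $L$ repeated letters, and bounded $\dl$. The repeated letters of such a word all come from the copy of $v'$, and so are distinct. Thus the word is split, and so is $v'$.
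\end{proof}

If $L=0$ or $k=1$, we are now in item~1 or~2 of Theorem~\ref{main}. So assume from here on that $L\ge1$ and $k\ge2$. Write
$$
v=12\dots p\,\tau\qquad\text{and}\qquad v'=12\dots p'\,\tau',
$$
where $\tau$ and $\tau'$ are the tails. Let $T\subseteq[p]$ and $T'\subseteq[p']$ be the sets of repeated letters of $v$ and $v'$. Then $\tau$ begins with an element of $T$, and consists of the elements of $T$ together with $p+1,\dots,k$, the latter in increasing order. The same is true for $\tau'$. Put
$$
\de=\dr(v)=\dl(v').
$$

\begin{prop}
\label{minimal}
Every RGF $w$ containing $v$ has $\dr(w)\ge\de$. Consequently $1\in T$.
\end{prop}
\begin{proof}
For the first statement it suffices to show that $\dl(w)\ge\de$ whenever $w$ contains $v'$. For $p'<b\le k$, let $e(b)$ be the number of repeated letters before $b$ in $v'$. By~\eqref{dl},
$$
\de=\sum_{a\in T'}(a-1)+\sum_{b=p'+1}^ke(b).
$$
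Fix a copy of $v'$ in $w$. For $a\in T'$, the letter playing the second $a$ is repeated and at least $a$, so it contributes at least $a-1$ to the sum in~\eqref{dl}. Now let $b>p'$. If the letter playing $b$ is a first occurrence, it contributes at least $e(b)$ to $\pr(w)$. If it is repeated, it contributes at least $b-1\ge p'\ge L\ge e(b)$ to the sum. Thus $\dl(w)\ge\de$.

If $1\notin T$, then the word $v1$ is split and has $\dr(v1)=\de-L<\de$, a contradiction.
\end{proof}

\subsection{Inserting one letter}

Call a value $a$ {\em turning} if the part of $v$ after the last $a$ consists of a nonempty string of smaller letters followed by a possibly empty string of bigger letters.

\begin{prop}
\label{turning}
The pattern $v$ has at most one turning value. If it has one, then every repeated letter of $v'$ has positive $\lb$.
\end{prop}
\begin{proof}
The words of $R_{|v|+1,k}$ containing a given pattern of length $|v|$ and maximum $k$ arise by inserting one letter into that pattern. We compare the number of results with unchanged $\lb$, for $v'$, and with unchanged $\rs$, for $v$.

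Inserting a new first occurrence of $a$ into $v'$ increases $\lb$, unless it is adjacent to the old one. So every result with unchanged $\lb$ is obtained by inserting the current maximum after some position $i$. Positions $i-1$ and $i$ give the same word if $v'_i$ is repeated and $\lb(v'_i)=0$. Thus there are at most $|v|$ results, and fewer if $v'$ has such a letter.

For $2\le i\le|v|$, inserting $\mu_i=\min\{v_j:j\ge i\}$ just before $v_i$ preserves $\rs$. If $i<i'$ gave the same word, then $v_i=\mu_i$ and this value would occur again later. Then $v_i$ would be a letter of the initial run other than $1$, and the $1$ in $\tau$ would contradict $v_i=\mu_i$. So we get $|v|-1$ different words. A turning value $a$ may also be inserted between the two strings in its definition without changing $\rs$. This word is different from the others because $a$ is not one of the $\mu_i$. Comparing the two counts proves both statements.
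\end{proof}

\subsection{Words with maximum $k$}

Define two multisets, where $\uplus$ denotes union with multiplicity:
\begin{align*}
K&=\{a-1: a\text{ is a letter of $\tau$ other than the last}\}\uplus\{k-1\}\uplus\{k-1\text{ if }p=k\},\\
K'&=\{k-a: a\text{ is a letter of }\tau'\}\uplus\{k-1\text{ if }p'=k\}.
\end{align*}
We will compare them using finite automata. Automata were applied to pattern-avoiding words by Br\"and\'en and Mansour~\cite{bm}, and the device of recording the open blocks of a set partition is found in Flajolet's paper~\cite{fla}.

\begin{prop}
\label{labels}
We have $K=K'$.
\end{prop}
\begin{proof}
An RGF $w$ with maximum $k$ contains $v'$ exactly when $v'$ is literally a subword of $w$. Read $w$ from left to right and record the state $(j,i)$. Here $j$ is the length of the longest prefix of $v'$ which is a subword of the part read so far, and $i$ is the biggest letter read. We say that this state {\em awaits} $v'_{j+1}$. Reading a letter has weight $x$ times $q$ raised to the $\lb$ of that letter.

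The only cycles among the states are loops. So $\sum_n\LB_{n,k}(v')x^n$ is a finite sum, over the loop-free paths ending at a state with $i=k$ and $j<|v'|$, of a monomial in $x$ and $q$ times
\begin{equation}
\label{pathprod}
\prod\frac{1}{1-x\la}.
\end{equation}
The product is over the states of the path, and $x\la$ is the total weight of the loops at a state. These loops are the letters of $[i]$ other than the awaited one, so there are at most $k-1$ of them. Call a state {\em critical} if there are exactly $k-1$. In that case $\la=[k]_q-q^c$ for some $c$, which we call its {\em label}. There are two types of critical state.
\begin{enumerate}
\item[(i)] We have $i=k$, and the state awaits a letter $a$ of $\tau'$. The label is $k-a$.
\item[(ii)] We have $i=k-1$, and the state awaits the first $k$ of $v'$. The label is $k-1$.
\end{enumerate}
The word $12\dots k$ followed by all but the last letter of $\tau'$ visits every state of type~(i). If $p'=k$, it visits the state of type~(ii) as well. If $p'<k$, a path through the state of type~(ii) misses the two states of type~(i) awaiting $\tau'_1$ and $k$. So every path with the greatest number of critical states has $K'$ as its multiset of labels.

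For $\rs$ and $v$, use states $(j,i,S)$. Here $j$ now refers to $v$, and $S$ is the set of values which have been read and will occur again. Reading $a$ has weight $xq^{\#\{s\in S:\,s<a\}}$, and paths end with $i=k$, $j<|v|$, and $S=\emptyset$. The set $S$ can only shrink while $i$ is fixed, so again all cycles are loops. The loops are the letters of $S$ other than the awaited one. The critical states which lie on such paths are of three types.
\begin{enumerate}
\item[(i)] We have $S=[k]$, and the state awaits a letter $a$ of $\tau$. This is not the last letter of $\tau$, since $a$ will occur again and $w$ avoids $v$. The label is $a-1$.
\item[(ii)] We have $i=k-1$ and $S=[k-1]$, and the state awaits the first $k$ of $v$. The label is $k-1$.
\item[(iii)] We have $i=k$ and $S=[k]\setminus\{a\}$, and the state awaits $a$. The label is $k-1$.
\end{enumerate}
A path has at most one state of type~(iii). Suppose that $p<k$ and a path passes through the state of type~(ii). Then $k$ is not the last letter of $\tau$, and the path misses the two states of type~(i) awaiting $\tau_1$ and $k$.

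It follows that every path with the greatest number of critical states has $K$ as its multiset of labels, provided some path does. Let $\ell=|\tau|$. If $\ell\ge2$, such a path comes from
$$
12\dots k\ \tau_1\dots\tau_{\ell-2}\ \tau_\ell\,\tau_{\ell-1}
$$
followed by all the elements of $[k]\setminus\{\tau_\ell\}$. If $\ell=1$, then $v=12\dots k1$, and we can use the word $12\dots(k-1)1k\,23\dots k$.

Now fix $s>0$, put $q=1+\epsilon$ and $1/x=[k]_q-1+s\epsilon$, and let $\epsilon\to0^+$. Then $x\to1/(k-1)$. At a critical state with label $c$ we have $\epsilon/(1-x\la)\to(k-1)/(s+c)$. The other factors of~\eqref{pathprod}, and the monomials, have positive limits independent of $s$. So the rational functions $\sum_n\RS_{n,k}(v)x^n$ and $\sum_n\LB_{n,k}(v')x^n$ are asymptotic to
$$
C\epsilon^{-|K|}\prod_{c\in K}\frac1{s+c}\qquad\text{and}\qquad C'\epsilon^{-|K'|}\prod_{c\in K'}\frac1{s+c},
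$$
respectively, where $C,C'>0$ do not depend on $s$. The two rational functions are equal and $s$ is arbitrary, so $K=K'$.
\end{proof}

\subsection{Words with large maximum}

Our next condition comes from comparing exponential growth rates.

\begin{prop}
\label{growth}
Suppose that $2\le\ka\le k$ and that all letters of $\tau'$ are at most $\ka$. If a letter $c$ of $\tau$ is preceded in $\tau$ by a letter which is at most $c-\ka+1$, then $c$ does not end an increasing subword of $\tau$ of length three.
\end{prop}
\begin{proof}
Fix a small real $t>0$ and let $\theta=[\ka-1]_t$. Put
$$
a_{N,m}=\sum_{w\in R_{N+m,m}(v')}t^{\dl(w)}=\sum_{w\in R_{N+m,m}(v)}t^{\dr(w)},
\qquad a_N=\limsup_{m\to\infty}a_{N,m}.
$$
We claim that
\begin{equation}
\label{upper}
a_N=O(\rho^N)\quad\text{for every }\rho>\theta.
\end{equation}
Choose $H\ge\ka$ with $\theta+t^H/(1-t)<\rho$. Given $m$, a word $w$ is determined by $r(w)$ and the weakly decreasing sequence of numbers $m-m_i$, taken over its repeated letters. This sequence has sum $\pr(w)$, and the total weight of all possible sequences is at most $\prod_{i\ge1}(1-t^i)^{-1}$. By~\eqref{dl}, each letter $a$ of $r(w)$ has weight $t^{a-1}$. Words whose initial run is shorter than $H+k$ have $\pr(w)>m-H-k$. For fixed $N$ their total weight tends to zero as $m\to\infty$, so we may ignore them.

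Take one of the remaining words $w$ avoiding $v'$, and consider the subword of $r(w)$ formed by the letters at most $H$. Cut it from left to right into shortest factors having $\ka$ distinct values, and a remainder with fewer. Suppose that $|\tau'|$ of these factors had the same values $b_1<\dots<b_\ka$. Then $w$ would have a copy of $v'$ in which $a$ is played by $b_a$ for $a\le\ka$, and by $H+a$ for $a>\ka$. So the number of factors is bounded independently of $N$.

The remainder, and each factor without its last letter, is a word over some $\ka-1$ elements of $[H]$, and these have total weight at most $\theta$. Hence the possible subwords of length $j$ have total weight at most a polynomial in $j$ times $\theta^j$. The letters bigger than $H$ have total weight $t^H/(1-t)$. Putting them back bounds $a_N$ by a polynomial in $N$ times $(\theta+t^H/(1-t))^N$, which proves~\eqref{upper}.

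For a lower bound, recall that a permutation factors uniquely into {\em skew components}. These are the minimal factors whose values form intervals lying above all later values. Each noninversion lies inside one component, and the noninversions of a component form a connected graph on its letters. Let $I(z)$ be the generating function for permutations with one component, where $z$ marks length and $t$ marks noninversions. Then
$$
\frac1{1-I(z)}=\sum_{N\ge0}z^N\prod_{i=1}^N[i]_t=\sum_{N\ge0}\left(\frac z{1-t}\right)^N\prod_{i=1}^N(1-t^i).
$$
The right side converges for $0\le z<1-t$ and tends to infinity as $z$ increases to $1-t$. So $I(1-t)=1$.

Let $J(z)$ be the polynomial consisting of the terms of $I(z)$ with fewer than $\ka$ noninversions. A component with $j$ noninversions has length at most $j+1$. It is determined by the number of noninversions starting at each position, so there are at most $\binom{2j+1}{j}\le4^j$ such components. Hence $J(1-t)=1-O(t^\ka)$ as $t\to0$. Moreover, $J$ has nonnegative coefficients and contains the term $z$, and $1/\theta\ge(1-t)(1+t^{\ka-1})$. So, if $t$ was chosen small enough,
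\begin{equation}
\label{Jbig}
J(1/\theta)\ge1-O(t^\ka)+(1-t)t^{\ka-1}>1.
\end{equation}

Suppose that some letter $c$ violates the proposition. Let $\pi$ be a permutation of $[N]$ such that $12\dots m\,\pi$ contains $v$, where $m\ge N$. The copy of $\tau$ starts with a repeated letter, so it lies in $\pi$. Values in a copy of $v$ are at least as far apart as the values they play. So the component of $\pi$ containing the letter playing $c$ has at least $\ka$ letters. Its noninversion graph is connected and contains a triangle, and so has at least $\ka$ edges.

Therefore $12\dots m\,\pi$ avoids $v$ whenever all components of $\pi$ have fewer than $\ka$ noninversions. This shows that $a_N$ is at least the coefficient of $z^N$ in $1/(1-J(z))$. By~\eqref{Jbig}, that series has radius of convergence less than $1/\theta$, contradicting~\eqref{upper}.
\end{proof}

Two families need a direct count.

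\begin{lem}
\label{three}
If $k\ge3$, then none of the following pairs is Mahonian:
$$
(12\dots k1k,\ 12\dots k1k),\quad(12\dots k1k,\ 12\dots kk1),\quad(12\dots(k-1)1k,\ 12\dots(k-1)1k).
$$
\end{lem}
\begin{proof}
Take $m$ large, and consider words with maximum $m$, three repeated letters, and defect $k-1$. Call $u=u_1u_2u_3$ {\em wide} if $u_j-u_i\ge k-1$ for some $i<j$. There are exactly two wide $u$ with $\dl(12\dots m\,u)=k-1$, namely $11k$ and $1k1$. There are at least three with $\dr(12\dots m\,u)=k-1$, namely $21k$, $1k2$, and $2(k+1)1$.

The last three words contain $12\dots k1k$. On the other hand, a word containing $12\dots k1k$ or $12\dots kk1$ has a repeated letter which is at least $k$. If such a word has $\dl=k-1$, then by~\eqref{dl} it is $12\dots m\,u$ with $u$ a rearrangement of $11k$. Only two of the three rearrangements contain the given pattern. This rules out the first two pairs.

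Now let $v=12\dots(k-1)1k$. If either defect of $w$ is $k-1$, then $\dl(w)\le k+2$ by~\eqref{dr}. So the first repeated letter of $w$ is at most $k+3$ and follows an initial run of length at least $m-k-2$. If $\pr(w)>0$, it follows that $w$ contains $v$. If $\pr(w)=0$, then $w=12\dots m\,u$, and $w$ contains $v$ exactly when $u$ is wide. By Proposition~\ref{phi}, the two defects are equidistributed on the words $12\dots m\,u$. So the number of words avoiding $v$ with $\dl=k-1$ exceeds the number with $\dr=k-1$.
\end{proof}

\section{The classification}
\label{classify}

We keep the notation of Section~\ref{necessary}, including the assumptions $L\ge1$ and $k\ge2$. Since $|\tau|=L+k-p$, we have $|K|=L+1$ if $p\ge k-1$ and $|K|>L+1$ otherwise. The same holds for $K'$ and $p'$. So Proposition~\ref{labels} gives
\begin{equation}
\label{pp}
p\ge k-1\quad\text{if and only if}\quad p'\ge k-1.
\end{equation}
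Note also that $k-1$ occurs at most twice in $K'$, and that it can occur twice only if $p'=k$.

\subsection{Patterns ending in their maximum}

\begin{prop}
\label{endk}
If $v$ ends in $k$, then $(v,v')$ is one of the pairs in items~3 and~4 of Theorem~\ref{main}.
\end{prop}
\begin{proof}
Write $\tau=\sigma k$ and let $U$ be the set of letters of $\sigma$. We know that $1\in U$. By Proposition~\ref{growth} with $\ka=c=k$, the word $\sigma$ is decreasing. This forces $p\ge k-1$, since otherwise $\tau_1$ and $k-1$ would form an increasing pair in $\sigma$. So $p'\ge k-1$ by~\eqref{pp}. Also, $v$ is contained in $12\dots k\,(k-1)\dots21\,k$, which has $\dr=k-1$. By Proposition~\ref{minimal}, $\de\le k-1$. We consider three cases.

\medskip

1. Suppose that $p=k$. Then $k-1$ occurs twice in $K$, so $p'=k$, and $K=K'$ gives $T'=\{1\}\cup\{k+1-a:a\in U\}$. By~\eqref{dl}, $\de=\sum_{a\in U}(k-a)$. Since $1\in U$ and $\de\le k-1$, we get $U=\{1\}$ and $T'=\{1,k\}$. So $v=12\dots k1k$, and $v'$ is $12\dots k1k$ or $12\dots kk1$. By Lemma~\ref{three} we have $k=2$, which is item~4.

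\medskip

2. Suppose that $p=k-1$ and $p'=k$. Now $T'=\{k+1-a:a\in U\}$, and again $\de=\sum_{a\in U}(k-a)$. So $U=\{1\}$ and $\de=k-1$. But then $v=12\dots(k-1)1k$ has $\dr(v)=1$. Thus $k=2$ and $(v,v')=(112,122)$.

\medskip

3. Suppose that $p=p'=k-1$. Here $T'=\{1\}\cup\{k+1-a:a\in U,\ a\ne1\}$. If $U=\{1\}$, then $v=v'=12\dots(k-1)1k$, and Lemma~\ref{three} gives $v=v'=112$.

Otherwise $k\ge3$. Each element of $U\setminus\{1\}$ is turning, and so is $k-1$, whether or not it lies in $U$. By Proposition~\ref{turning}, $U=\{1,k-1\}$, and hence $T'=\{1,2\}$. We now have
$$
k-1=\dr(v)=\dl(v')=1+\pr(v'),
$$
where $\pr(v')$ is $1$ or $2$. So $k$ is $3$ or $4$.

If $k=3$, then $v=12213$ and $v'$ is $12231$ or $12132$. The first choice has a repeated letter with $\lb=0$, contrary to Proposition~\ref{turning}. The second is contained in $121312$ and $121321$, which both have $\lb=4$. However, the words of $R_{6,3}$ containing $v$ are
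$$
\begin{array}{ll}
112213,\ 121213,\ 122113,\ 122123,\ 122133&\text{with }\rs=2,\\
122131,\ 122132,\ 122213,\ 122313&\text{with }\rs=3,\\
123213&\text{with }\rs=4,
\end{array}
$$
so only one has $\rs=4$. This is a contradiction.

If $k=4$, then $v=123314$ and $v'$ is $123124$ or $123214$. The words $1233214$ and $1233142$ contain $v$ and have $\rs=6$. But $\lb(v')=3$, and the only insertion of one letter of $[4]$ which increases $\lb$ by $3$ is to append a $1$. Once more the counts disagree.
\end{proof}

\subsection{The remaining patterns}

\begin{prop}
\label{endb}
If $v$ does not end in $k$, then $(v,v')$ is one of the pairs in items~2 and~5 of Theorem~\ref{main}.
\end{prop}
\begin{proof}
The last letter $b$ of $v$ is repeated. Put $U=T\setminus\{b\}$. Either $k$ is a letter of $\tau$ or $p=k$, so $k-1$ occurs at least twice in $K$. It must therefore occur exactly twice, and $p'=k$. In particular, we cannot have both $p=k$ and $k$ in $\tau$. By~\eqref{pp}, either $p=k$ and $k$ is not in $\tau$, or $p=k-1$. In both cases $K=K'$ and~\eqref{dl} give
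\begin{equation}
\label{Tprime}
T'=\{1\}\cup\{k+1-a:a\in U\}\qquad\text{and}\qquad\de=\sum_{a\in U}(k-a).
\end{equation}

Extend $\tau$ to a permutation $\pi$ of $[k]$ by inserting the missing values in decreasing order. Each is placed immediately after the last bigger letter, or at the front if there is none. In $\pi$, no bigger letter follows an inserted letter, or $b$, or $k$. So every noninversion starts at some $a\in U$, and at most $k-a$ start there. The word $12\dots k\,\pi$ contains $v$, so by Proposition~\ref{minimal} the permutation $\pi$ has at least $\de$ noninversions. Comparing with~\eqref{Tprime}, we see that each $a\in U$ precedes all bigger letters in $\pi$.

If $p=k$, then $\pi$ starts with $k$, so $U=\emptyset$. Thus $T=T'=\{1\}$ and $v=v'=12\dots k1$.

If $p=k-1$, then $\tau=a_1\dots a_j\,k\,b$ with $j\ge1$ and $a_1<\dots<a_j$. The value $k$ is turning. By Proposition~\ref{turning} we have $k\notin T'$, and so $1\notin U$ by~\eqref{Tprime}. Since $1\in T$, it follows that $b=1$. The biggest letter of $\tau'$ is $\ka=k+1-a_1$, and Proposition~\ref{growth} with $c=k$ shows that $j=1$.

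We now have $v=12\dots(k-1)\,a_1k1$, and so
$$
a_1-1=\dr(v)=\de=k-a_1.
$$
If $a_1\ge3$, then $12\dots(k-1)\,a_1k21$ contains $v$ and has $\dr=a_1-2<\de$, contrary to Proposition~\ref{minimal}. Hence $a_1=2$ and $k=3$. Thus $v=12231$ and $T'=\{1,2\}$, so that $v'$ is $12312$ or $12321$.
\end{proof}

Propositions~\ref{endk} and~\ref{endb} complete the proof of Theorem~\ref{main}.

\section{Comments and open problems}
\label{open}

We close with some questions which our methods leave unanswered.

\medskip

(1) {\bf Summing over the maximum.} Every identity in Theorem~\ref{main} remains true after summing over $m$, but our proof that the list is complete needs each $m$ separately. The summed problem does have further solutions. For instance, it is shown in~\cite{cdd} that $\sum_m\RS_{n,m}(122)=\sum_m\LB_{n,m}(123)$. We have not classified these.

\medskip

(2) {\bf A bijection.} Our proof of Theorem~\ref{12231} uses generating functions. Is there a natural bijection from $R_{n,m}(12231)$ to $R_{n,m}(12321)$ taking $\rs$ to $\lb$? Unlike $\phi$, it cannot fix the positions of the first occurrences, as the case $n=5$, $m=3$ shows.

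\medskip

(3) {\bf The other two statistics.} Wachs and White also proved that their left smaller and right bigger statistics are equidistributed on $R_{n,m}$. What is the analogue of Theorem~\ref{main} for this pair?

\medskip

(4) {\bf Multiple patterns.} Proposition~\ref{phi} shows that $\lb$ and $\rs$ are equidistributed on any subset of $R_{n,m}$ defined by conditions on the positions of the first occurrences and on the minima in part~(c). Which classes defined by avoiding several patterns have this property?

\newcommand{\etalchar}[1]{$^{#1}$}
\end{document}
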